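\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{eg}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title[Affine planes and cylinders in surface fibrations]{Affine planes and cylinders in fibrations of relative dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

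\begin{abstract}
Dubouloz, Kishimoto and Sawahara determined which smooth minimal surfaces over a perfect field contain the affine plane. We remove the minimality assumption and allow any field: a smooth projective surface contains the affine plane if and only if it is rational and admits a birational morphism onto a surface of degree at least $8$. This can be read off from any one minimal model. In characteristic $p$, the criterion holds for all regular projective surfaces over $k$ exactly when $[k:k^p]\le p$. We also prove that a regular projective surface over any field contains a cylinder if and only if it is birationally ruled. These results give criteria for vertical cylinders in fibrations of relative dimension two and arbitrary relative Picard rank.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{s1}

Let $k$ be a field of characteristic $p\ge 0$. By an \emph{$\bA^s_k$-cylinder} in a $k$-variety we mean an open subset of the form $\bA^s_k\times Z$, where $Z$ is a variety. Such subsets are closely related to additive group actions on affine cones; see the survey \cite{CPPZ}. A cylinder in the total space of a dominant morphism $f$ is \emph{vertical} if the restriction of $f$ to it factors through $Z$. By \cite[Lemma 3]{DK}, a vertical $\bA^s$-cylinder exists exactly when the generic fiber of $f$ contains an $\bA^s$-cylinder over the function field of the base.

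For a fibration of relative dimension two with terminal total space, the generic fiber is a regular surface. Its ground field is in general not algebraically closed, and in positive characteristic it is not even perfect. We therefore adopt the following terminology.

\begin{definition}
A \emph{surface} is a regular integral projective $k$-scheme $S$ of dimension two with $H^0(S,\sO_S)=k$. Its \emph{degree} is $(K_S^2)$. It is a \emph{del Pezzo} (resp.\ \emph{weak del Pezzo}) surface if $-K_S$ is ample (resp.\ nef and big). It is \emph{rational} if it is birational over $k$ to $\bP^2_k$, and \emph{minimal} if every birational morphism from $S$ to a surface is an isomorphism. A \emph{minimal model} of $S$ is a birational morphism $\tau\colon S\to X$ onto a minimal surface. The \emph{fundamental points} of a birational morphism are the points over which it is not an isomorphism. The \emph{degree} of a closed point $x$ is $[k(x):k]$.
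\end{definition}

\begin{prob}\label{prob}
Let $S$ be a surface over $k$.
\begin{enumerate}
\item When does $S$ contain the affine plane $\bA^2_k$ as an open subset?
\item When does $S$ contain an $\bA^1_k$-cylinder?
\end{enumerate}
\end{prob}

In characteristic zero, Dubouloz and Kishimoto \cite{DK} proved that a del Pezzo surface of Picard rank one contains $\bA^2_k$ (resp.\ a cylinder) if and only if it has a $k$-point and degree at least $8$ (resp.\ $5$). Sawahara \cite[Theorem 1.7]{S1} answered both questions for minimal weak del Pezzo surfaces of Picard rank two. In particular, such a surface contains $\bA^2_k$ if and only if it has a $k$-point and degree $8$. In \cite{S2} he extended these results to all minimal geometrically rational surfaces over a perfect field. He also proved there that containing a cylinder is a birational invariant of smooth surfaces over a perfect field, which settles Problem \ref{prob}(2) over such fields. Singular del Pezzo surfaces of rank one are treated in \cite{S3,S4}.

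Problem \ref{prob}(1) does not reduce to the minimal case in this way. For instance, a smooth quintic del Pezzo surface of rank one does not contain $\bA^2_k$, whereas its blow-up at a $k$-point does. Our main result says exactly which blow-ups create an affine plane.

\begin{theorem}\label{main1}
Let $S$ be a surface over an arbitrary field $k$, and consider the following conditions:
\begin{enumerate}
\item[(a)] $S$ contains $\bA^2_k$.
\item[(b)] $S$ is rational and admits a birational morphism onto a surface of degree at least $8$.
\item[(c)] $S$ is rational, and for one (equivalently, every) minimal model $\tau\colon S\to X$, either $(K_X^2)\ge 8$ or $\tau$ has a fundamental point of degree at most $7-(K_X^2)$.
\end{enumerate}
Then {\rm (a)} implies {\rm (b)}, and {\rm (b)} is equivalent to {\rm (c)}. All three conditions are equivalent if $S$ is smooth, and more generally if one of the following holds:
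\begin{enumerate}
\item[(i)] $S$ is geometrically normal;
\item[(ii)] $p>0$ and $[k:k^p]\le p$;
\item[(iii)] $p>0$ and $(K_S^2)>9-p^2$.
\end{enumerate}
\end{theorem}

No assumption is made on the Picard rank or on the positivity of $-K_S$. In (b) one can take the target to be $\bP^2_k$, a quadric or a Hirzebruch surface. In (c) the degree of $X$ is $5$, $6$, $8$ or $9$. Thus the smooth rational surfaces without an affine plane are precisely those obtained from a rational sextic del Pezzo surface of rank one by blowing up points of degree at least $2$, or from a rational quintic del Pezzo surface of rank one by blowing up points of degree at least $3$.

The bounds in (ii) and (iii) are sharp. Over every field with $[k:k^p]>p$ there is a surface of degree $9-p^2$ which satisfies (b) but not (a); see Example \ref{sharp}. Outside (i)--(iii) we do not give a complete criterion.

Over an infinite field the theorem has a formulation that mentions neither rationality nor minimal models.

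\begin{cor}\label{cor-line}
Let $S$ be a smooth surface over an infinite field $k$. The following are equivalent:
\begin{enumerate}
\item $S$ contains $\bA^2_k$.
\item $S$ contains a curve $C\simeq\bP^1_k$ with $(C^2)>0$.
\item $S$ is covered by open subsets isomorphic to $\bA^2_k$.
\end{enumerate}
\end{cor}

For weak del Pezzo surfaces the exceptions form a short list.

\begin{cor}\label{cor-wdp}
Let $S$ be a weak del Pezzo surface over $k$ of degree $d$ and Picard rank $\rho$. If $p=2$, assume one of {\rm (i)--(iii)}. Then $S$ contains $\bA^2_k$ if and only if it is rational and belongs to none of the ten classes of Appendix \ref{app}. In particular, $S$ contains $\bA^2_k$ if it is rational and $d+2\rho\ge 9$.
\end{cor}

Our second theorem answers Problem \ref{prob}(2) with no hypothesis at all. It is due to Sawahara \cite{S2} when $k$ is perfect. Here a \emph{$\bP^1$-fibration} is a morphism onto a curve $B$ whose generic fiber is isomorphic to $\bP^1_{k(B)}$.

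\begin{theorem}\label{main2}
For a surface $S$ over an arbitrary field $k$, the following are equivalent:
\begin{enumerate}
\item $S$ contains an $\bA^1_k$-cylinder.
\item $S$ is birational over $k$ to $C\times\bP^1_k$ for some curve $C$.
\item For one (equivalently, every) minimal model $S\to X$, the surface $X$ either is a rational del Pezzo surface of rank one or carries a $\bP^1$-fibration.
\end{enumerate}
\end{theorem}

The function field of a curve over an algebraically closed field of positive characteristic satisfies (ii). Hence the two theorems and \cite[Lemma 3]{DK} give the following.

\begin{cor}
Let $f\colon\mathcal X\to Y$ be a projective morphism of relative dimension two between normal varieties over an algebraically closed field. Assume that $f_*\sO_{\mathcal X}=\sO_Y$ and that $\mathcal X$ has terminal singularities, and let $\mathcal X_\eta$ be the generic fiber.
\begin{enumerate}
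\item $f$ has a vertical $\bA^1$-cylinder if and only if $\mathcal X_\eta$ is birationally ruled over the function field of $Y$.
\item Assume that the characteristic is zero or that $Y$ is a curve. Then $f$ has a vertical $\bA^2$-cylinder if and only if $\mathcal X_\eta$ is rational and has a minimal model of degree at least $8$.
\end{enumerate}
\end{cor}

The article is arranged as follows. In \S\ref{s2} we recall the Sarkisov program for regular surfaces \cite{BFSZ} and attach two integers $\nu_1,\nu_2$ to a rational surface. They are a numerical form of the virtual N\'eron--Severi set of Lin, Shinder and Zimmermann \cite{LSZ}. In \S\ref{s3} we prove Theorem \ref{main1} and Corollary \ref{cor-line}. For a compactification of $\bA^2_k$, the integer $\nu_j$ counts the boundary curves whose field of constants has degree $j$. The key step is to show that $\nu_1$ and $\nu_2$ cannot both vanish (Proposition \ref{key}). It uses the Ramanujam--Morrow theorem, which was applied to rank one compactifications over non-closed fields in \cite{S4}. In \S\ref{s4} we prove Theorem \ref{main2}. Appendix \ref{app} contains the list for Corollary \ref{cor-wdp}.

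%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{s2}

All maps are defined over $k$, curves are integral, and intersection numbers are computed over $k$.

\subsection{Basic properties of regular surfaces}\label{s21}
We refer to \cite[Chapter 9]{Liu}, \cite{T} and \cite[\S 2]{BFSZ} for the standard facts in this subsection.

For a curve $\Gamma$ on a surface $S$, let $k_\Gamma$ be the algebraic closure of $k$ in $k(\Gamma)$, and put $\delta(\Gamma):=[k_\Gamma:k]$. The field $k_\Gamma$ contains $H^0(\Gamma,\sO_\Gamma)$ and embeds in every residue field of the normalization of $\Gamma$. Together with adjunction, this gives
\begin{equation}\label{delta}
-\tfrac12(\Gamma\cdot\Gamma+K_S)=\chi(\sO_\Gamma)\le\delta(\Gamma),\qquad \delta(\Gamma)\mid(D\cdot\Gamma)\ \text{ for every divisor }D.
\end{equation}
We write $N(S)$ for $\Pic(S)$ modulo numerical equivalence, and $\disc(S)$ for the absolute value of the discriminant of this lattice.

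The blow-up of a closed point $x$ of degree $a$ is again a surface. Its exceptional curve $E\simeq\bP^1_{k(x)}$ satisfies $(E^2)=(K\cdot E)=-a$ and $k_E=k(x)$. The blow-up lowers the degree of the surface by $a$ and multiplies the discriminant by $a$. Conversely, any curve with $(E^2)<0$ and $(K\cdot E)<0$ is the exceptional curve of such a blow-up.

A birational morphism $\tau\colon S\to X$ of surfaces factors through the blow-up of any of its fundamental points, and it is a composite of blow-ups. We call the points blown up, including the infinitely near ones, the \emph{centers} of $\tau$. They correspond bijectively to the $\tau$-exceptional curves, and the curve corresponding to $x$ has function field $k(x)(t)$. A center of degree $a$ lies over a fundamental point whose degree divides $a$.

Any birational map of surfaces is resolved by blow-ups. It follows that $\chi(\sO_S)$ is a birational invariant, and so is the existence of an $L$-point for any extension $L/k$. In particular, a rational surface has a $k$-point.

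\subsection{Sarkisov links}\label{s22}
A \emph{Mori fiber space} $X\to B$ is either a del Pezzo surface of rank one with $B=\Spec k$, or a \emph{Mori conic bundle}, that is, the contraction of a $K_X$-negative extremal ray onto a curve. A minimal surface whose canonical divisor is not nef is a Mori fiber space. There are four types of \emph{links} between Mori fiber spaces.
\begin{itemize}
\item Type I: a closed point of a del Pezzo surface of rank one is blown up, and the result is a Mori conic bundle. Type III is the inverse.
\item Type II: a diagram $X\leftarrow Y\to X'$ over a common base $B$, in which each arrow is the blow-up of one closed point and the two exceptional curves are distinct.
\item Type IV: one Mori conic bundle structure on a surface is replaced by another.
\end{itemize}
Over perfect fields the following theorem goes back to Iskovskikh \cite{I}.

\begin{theorem}[{\cite[Theorems A and C]{BFSZ}}]\label{sarkisov}
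Over any field $k$ the following hold.
\begin{enumerate}
\item Every birational map between Mori fiber spaces is a composite of links and isomorphisms.
\item A rational del Pezzo surface of rank one is $\bP^2_k$, a quadric in $\bP^3_k$, or has degree $6$ or $5$. A rational Mori conic bundle is a Hirzebruch surface $\bF_n$ or a del Pezzo surface of degree $6$ or $5$.
\item A link of type I between rational surfaces blows up a point of degree $1$ or $4$ on $\bP^2_k$, or a point of degree $2$ on a quadric. The only link of type IV between rational surfaces exchanges the rulings of $\bF_0$.
\end{enumerate}
\end{theorem}

By (3), the second extremal contraction of a rational Mori conic bundle of degree $6$ or $5$ is birational. Hence a minimal rational surface is a del Pezzo surface of rank one or a Hirzebruch surface.

\begin{lemma}\label{typeII}
Let $X\leftarrow Y\to X'$ be a link of type II over $B$. Let $a$ and $a'$ be the degrees of its centers on $X$ and $X'$, and put $d:=(K_X^2)$ and $d':=(K_{X'}^2)$.
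\begin{enumerate}
\item If $B$ is a curve, then $a=a'$, $d=d'$ and $\disc(X)=\disc(X')$.
\item If $B=\Spec k$, $X$ is rational and $d\ge d'$, then either $(d,a)=(d',a')$ or
\[
(d,d';a,a')\in\{(9,8;2,1),\ (9,5;5,1),\ (8,6;3,1),\ (8,5;5,2)\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Computing the degree and the discriminant of $Y$ in two ways gives
\begin{equation}\label{two}
d-a=d'-a',\qquad a\disc(X)=a'\disc(X').
\end{equation}
In (1), the exceptional curves $E$ and $E'$ are the two components of the unique reducible fiber of $Y\to B$. Their intersection matrix is degenerate, so $(E\cdot E')^2=aa'$. By \eqref{delta}, $(E\cdot E')$ is a positive multiple of both $a$ and $a'$. Thus $a=a'$, and the rest follows from \eqref{two}.

In (2), we have $\disc(X)=1,2,6,5$ for $d=9,8,6,5$, respectively. Indeed, the hyperplane class in the first two cases, and $-K_X$ in the last two, has this square-free self-intersection number and so generates $N(X)$. Solving \eqref{two} in positive integers gives the list.
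\end{proof}

We also need the existence of three of these links at an \emph{arbitrary} point of the right degree. This is classical over perfect fields. The proof below does not use smoothness.

\begin{lemma}\label{exist}
Let $X$ be a rational del Pezzo surface of rank one and degree $d$. Let $Y\to X$ be the blow-up of a point of degree $a$, with exceptional curve $E$, and assume that $(d,a)=(6,1)$, $(5,1)$ or $(5,2)$. Then $Y$ contains a curve $\Gamma$ meeting $E$ which can be contracted to give a quadric, $\bP^2_k$ or a quadric, respectively. If $a=1$, the pull-back of the hyperplane class has degree $2$ on $E$.
\end{lemma}

\begin{proof}
Let $H$ be the pull-back of $-K_X$, so that $N(Y)=\bZ H\oplus\bZ E$ and $K_Y=-H+E$. Put $D:=m_0H-\mu_0E$, where $(m_0,\mu_0)=(1,3)$, $(2,5)$, $(3,5)$, respectively. Then $(D^2)=(K_Y\cdot D)$, and this number is $-3$, $-5$, $-5$, respectively. Since $\chi(\sO_Y)=1$ and $(K_Y-D\cdot H)<0$, the Riemann--Roch theorem shows that $|D|\ne\emptyset$.

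Some component $\Gamma\equiv mH-\mu E$ of a member of $|D|$ satisfies $1\le m\le m_0$ and $\mu/m\ge\mu_0/m_0$. By \eqref{delta},
\[
\chi:=\tfrac12\bigl(a\mu(\mu-1)-dm(m-1)\bigr)\le g:=\gcd(dm,a\mu).
\]
The weaker inequality $\chi\le dm$ leaves only the following values:
\[
\begin{array}{c|l}
(d,a)&(m,\mu;\chi,g)\\ \hline
(6,1)&(1,3;3,3),\ (1,4;6,2)\\
(5,1)&(1,3;3,1),\ (2,5;5,5),\ (2,6;10,2)\\
(5,2)&(1,2;2,1),\ (2,4;7,2),\ (3,5;5,5),\ (3,6;15,3)
\end{array}
\]
In each row $\chi\le g$ forces $\Gamma\equiv D$. Hence $\Gamma$ meets $E$ and can be contracted. The result is a rational surface of rank one and degree $8$, $9$, $8$, respectively, which is identified by Theorem \ref{sarkisov}(2).

The anti-canonical class of this surface pulls back to $-K_Y+\Gamma$. For $a=1$ this is $2(H-2E)$ if $d=6$, and $3(H-2E)$ if $d=5$. So the hyperplane class pulls back to $H-2E$.
\end{proof}

\subsection{Two invariants of rational surfaces}\label{s23}
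The construction in this subsection follows \cite{LSZ}, where a finer invariant is defined over perfect fields.

Given a birational map $\varphi\colon S\dashrightarrow S'$, regard the curves on $S$ and $S'$ as valuations of the common function field. For $j=1,2$, let $c_j(\varphi)$ be the number of curves with $\delta=j$ which appear on $S'$ but not on $S$, minus the number of those which appear on $S$ but not on $S'$. Put $c(\varphi):=(c_1(\varphi),c_2(\varphi))$. By definition, $c$ is additive under composition.

\begin{lemma}\label{nu}
One can attach to each rational surface $S$ a pair $\nu(S)=(\nu_1(S),\nu_2(S))\in\bZ^2$ so that $c(\varphi)=\nu(S')-\nu(S)$ for every birational map $\varphi\colon S\dashrightarrow S'$. On Mori fiber spaces its values are as follows:
\[
\begin{array}{c|cccc|ccc}
&\multicolumn{4}{c|}{\text{rank one}}&\multicolumn{3}{c}{\text{conic bundle}}\\
(K^2)&9&8&6&5&8&6&5\\ \hline
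\nu&(1,0)&(0,1)&(-1,1)&(0,0)&(2,0)&(0,2)&(1,0)
\end{array}
\]
In particular, a birational morphism $S\to X$ of rational surfaces has exactly $\nu_j(S)-\nu_j(X)$ centers of degree $j$, for $j=1,2$.
\end{lemma}

\begin{proof}
Define $\nu$ on Mori fiber spaces by the table. Put $e_1:=(1,0)$, $e_2:=(0,1)$ and $e_a:=(0,0)$ for $a\ge3$. The value of $c$ is $e_a$ on a link of type I with center of degree $a$, it is $e_a-e_{a'}$ on a link of type II, and it is zero on a link of type IV.

For every case in Theorem \ref{sarkisov}(3) and Lemma \ref{typeII}, this value is the difference of the corresponding entries of the table. By Theorem \ref{sarkisov}(1), the required formula holds for all birational maps between rational Mori fiber spaces. In particular, $c$ vanishes on birational self-maps of $\bP^2_k$. We may therefore set $\nu(S):=(1,0)+c(\varphi)$ for any birational map $\varphi\colon\bP^2_k\dashrightarrow S$.
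\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{main1}}\label{s3}

We first express conditions (b) and (c) in terms of $\nu$.

\begin{prop}\label{numerical}
For a rational surface $S$, condition {\rm (b)} of Theorem \ref{main1} and both versions of condition {\rm (c)} are equivalent to
\begin{equation}\label{ineq}
\nu_1(S)\ge0\quad\text{and}\quad\nu_1(S)+\nu_2(S)\ge1.
\end{equation}
\end{prop}

\begin{proof}
If (b) holds, then $S$ has a minimal model $X$ of degree at least $8$. The pair $\nu(X)$ is $(1,0)$, $(0,1)$ or $(2,0)$, and $\nu_j(S)\ge\nu_j(X)$. This gives \eqref{ineq}.

Assume \eqref{ineq}, and let $\tau\colon S\to X$ be any minimal model with $(K_X^2)<8$. If $(K_X^2)=6$, then $\nu_1(X)=-1$, so $\tau$ has a center of degree $1$. If $(K_X^2)=5$, then $\nu(X)=(0,0)$, so $\tau$ has a center of degree at most $2$. The fundamental point below this center is as required in (c).

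Finally, assume (c) for one minimal model $\tau\colon S\to X$. If $(K_X^2)\ge8$, then (b) holds. Otherwise $\tau$ factors through a blow-up $Y\to X$ as in Lemma \ref{exist}, and (b) follows from that lemma.
\end{proof}

We prove that (a) implies \eqref{ineq} in \S\S\ref{s31}--\ref{s32}, and we treat the converse in \S\ref{s33}.

\subsection{Boundary trees}\label{s31}
A \emph{weighted tree} $G$ is a finite tree with an integer weight $w_G(v)$ at each vertex $v$. To \emph{blow up} a vertex is to lower its weight by one and attach to it a new vertex of weight $-1$. To blow up an edge is to lower the weights of both ends by one and subdivide the edge by a vertex of weight $-1$. The inverse operation, a \emph{blow-down}, applies to any vertex of weight $-1$ with one or two neighbors.

A \emph{boundary tree} is the dual graph, weighted by self-intersection numbers, of a simple normal crossing divisor $D$ on a smooth complex projective surface $V$ with $V\setminus D\simeq\bA^2_{\bC}$. Such a $D$ is a tree of smooth rational curves, and its components form a basis of $\Pic(V)$. Hence the intersection matrix of a boundary tree is unimodular and has exactly one positive eigenvalue. Blow-ups and blow-downs of boundary trees are boundary trees. These trees will serve only as combinatorial objects, so the use of $\bC$ places no restriction on $k$.

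\begin{theorem}[Ramanujam--Morrow \cite{R,M}; see also \cite{K}]\label{RM}
A boundary tree which admits no blow-down is a chain.
\end{theorem}

\begin{lemma}\label{move}
Let $G$ be a boundary tree, let $v$ be a vertex with $w_G(v)\ge2$, and let $n$ be a positive integer. Lower the weight of $v$ by $n$. Then the result either is a boundary tree, or becomes one when the weight of a suitable vertex $v'\ne v$ is raised by $n$.
\end{lemma}

\begin{proof}
Blow down $G$ as long as possible, and call the resulting chain $G_0$. Weights do not decrease in this process. So $v$ survives in $G_0$, with some weight $w\ge2$, and $G_0$ has no vertex of weight $-1$.

Suppose that all other weights of $G_0$ are at most $-2$. Then the other vertices span a negative definite lattice, and the projection of $v$ to its orthogonal complement has square at least $w$. The determinant of $G_0$ then has absolute value at least $2$, contrary to unimodularity. Hence some vertex $z\ne v$ has weight $w'\ge0$. By the Hodge index theorem, $z$ is adjacent to $v$ and $ww'\le1$. Thus $w'=0$.

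Blow up the edge joining $v$ and $z$, blow down $z$, and give the new vertex the name $z$. We obtain a boundary tree with the same underlying chain, in which $z$ again has weight $0$. The weight of $v$ has dropped by one. If $z$ has a second neighbor $v'$, the weight of $v'$ has risen by one. No other weight has changed.

Perform this operation $n$ times. Then apply to the new chain the sequence of blow-ups which led from $G_0$ to $G$. This gives the required boundary tree.
\end{proof}

\begin{lemma}\label{trees}
Let $G$ and $G'$ be weighted trees with the same underlying tree. Assume that $G$ is a boundary tree, that $G'$ is obtained from a single vertex of weight $-1$ by blow-ups, and that $n_v:=w_G(v)-w_{G'}(v)\ge0$ for all $v$. Then $n_v\in\{1,2\}$ for some $v$.
\end{lemma}

\begin{proof}
Take a counterexample with the fewest vertices, so that each $n_v$ is either $0$ or at least $3$. If there were only one vertex, its weights would be $1$ and $-1$, and $n_v=2$. So there are at least two vertices. Let $v$ be the vertex created last in the construction of $G'$. It has one or two neighbors, and $w_{G'}(v)=-1$.

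Suppose that $n_v\ge3$. Then $w_G(v)\ge2$, and we replace $G$ by the boundary tree given by Lemma \ref{move} with $n=n_v$. The difference at $v$ becomes $0$. At most one other difference changes, and it increases by $n\ge3$. The new pair is therefore still a counterexample.

So we may assume that $n_v=0$. Now $v$ can be blown down in both $G$ and $G'$, and the differences at the remaining vertices are unchanged. This gives a smaller counterexample, a contradiction.
\end{proof}

\subsection{Surfaces containing the affine plane}\label{s32}
In this subsection, $S$ is a surface with an open subset $U\simeq\bA^2_k$. We also view $U$ as the complement of a line in $\bP^2_k$. On any surface containing $U$, we call the curves disjoint from $U$ \emph{boundary curves}.

\begin{lemma}\label{count}
For $j=1,2$, the number of boundary curves $\Gamma\subset S$ with $\delta(\Gamma)=j$ is $\nu_j(S)$.
\end{lemma}

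\begin{proof}
Denote this number by $b_j$. The map $\varphi\colon\bP^2_k\dashrightarrow S$ which is the identity on $U$ matches the curves meeting $U$. The only boundary curve of $\bP^2_k$ is a line. Hence $c(\varphi)=(b_1,b_2)-(1,0)$, and Lemma \ref{nu} applies.
\end{proof}

\begin{lemma}\label{diagram}
There are birational morphisms of surfaces
\[
S\xleftarrow{\ \pi\ }V\xrightarrow{\ \sigma\ }V'\xrightarrow{\ \pi'\ }\bP^2_k,
\]
each inducing the identity on $U$, with the following properties.
\begin{enumerate}
\item All centers of $\pi$ and $\pi'$ have degree $1$.
\item The $\sigma$-exceptional curves are exactly the proper transforms of the boundary curves $\Gamma\subset S$ with $\delta(\Gamma)\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a surface $W$ containing $U$ with birational morphisms to $S$ and to $\bP^2_k$ extending the identity of $U$. Blow up fundamental points of degree $1$ as long as there are any. This gives factorizations
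\[
W\to V\xrightarrow{\pi}S,\qquad W\to V'\xrightarrow{\pi'}\bP^2_k
\]
such that (1) holds and every curve contracted by $W\to V$ or by $W\to V'$ has $\delta\ge2$.

Every boundary curve of $V'$ is isomorphic to $\bP^1_k$. So the curves contracted by $W\to V'$ are exactly the boundary curves of $W$ with $\delta\ge2$. In particular, $W\to V'$ contracts every fiber of $W\to V$, and it descends to a morphism $\sigma\colon V\to V'$. This morphism contracts exactly the boundary curves of $V$ with $\delta\ge2$. None of them is $\pi$-exceptional, by (1). This proves (2).
\end{proof}

\begin{prop}\label{key}
There is a boundary curve $\Gamma\subset S$ with $\delta(\Gamma)\le2$.
\end{prop}

\begin{proof}
Suppose that all boundary curves of $S$ have $\delta\ge3$, and take the morphisms of Lemma \ref{diagram}. Then all centers of $\sigma$ have degree at least $3$.

The boundary of $V'$ consists of copies of $\bP^1_k$ crossing transversally at $k$-points. Its weighted dual graph $G$ is obtained from a single vertex of weight $1$ by blow-ups, so it is a boundary tree. Let $G'$ be the weighted dual graph of the proper transforms of these curves on $V$. Since $\sigma$ is an isomorphism near every $k$-point of $V'$, the graphs $G$ and $G'$ have the same underlying tree. Each difference $w_G(v)-w_{G'}(v)$ is a sum of degrees of centers of $\sigma$, so it is either $0$ or at least $3$.

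The vertices of $G'$ are the boundary curves of $V$ not contracted by $\sigma$. By our assumption and Lemma \ref{diagram}(2), these are exactly the $\pi$-exceptional curves. As $G'$ is connected, they lie over one point of $S$. As all centers of $\pi$ have degree $1$, the tree $G'$ is obtained from a single vertex of weight $-1$ by blow-ups. This contradicts Lemma \ref{trees}.
\end{proof}

Lemma \ref{count} and Proposition \ref{key} give \eqref{ineq}. By Proposition \ref{numerical}, (a) implies (b) over every field.

\subsection{Construction of affine planes}\label{s33}
We start with quadrics, and then follow an affine plane through a blow-up.

\begin{lemma}\label{quadric}
Let $Q\subset\bP^3_k$ be a regular quadric and let $x\in Q(k)$. The complement in $Q$ of the tangent plane at $x$ is isomorphic to $\bA^2_k$, and every plane through $x$ meets it in an affine line or in the empty set.
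\end{lemma}

\begin{proof}
Since $Q$ is regular at $x$, we can choose coordinates with $x=[1:0:0:0]$ in which $Q$ is given by
\begin{equation}\label{Q}
x_0x_1+q(x_1,x_2,x_3)=0.
\end{equation}
The open set $x_1\ne0$ is an affine plane with coordinates $x_2/x_1$ and $x_3/x_1$. Planes through $x$ are given by linear forms in $x_1,x_2,x_3$.
\end{proof}

\begin{lemma}\label{blowup}
Let $x\in\bA^2_k$ be a closed point such that $k(x)$ is a simple extension of $k$. Then the blow-up of $\bA^2_k$ at $x$ contains $\bA^2_k$.
\end{lemma}

\begin{proof}
Let $u,v$ be coordinates, with values $\alpha,\beta\in k(x)$. We first change coordinates so that $k(x)=k(\alpha)$.

A simple finite extension has only finitely many intermediate fields. So if $k$ is infinite, $\alpha+c\beta$ generates $k(x)$ for all but finitely many $c\in k$, and we replace $u$ by $u+cv$.

Let $k$ be finite of order $q$, and put $n:=[k(x):k]$ and $b:=[k(\beta):k]$. For a prime $\ell\mid n$, let $L_\ell\subset k(x)$ be the subfield of degree $n/\ell$ over $k$, and put
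\[
A_\ell:=\{\gamma\in k(\beta)\mid\alpha+\gamma\in L_\ell\}.
\]
If $\beta\in L_\ell$, then $A_\ell$ is empty, because $k(\alpha,\beta)=k(x)$. Otherwise $\ell\mid b$, and $A_\ell$ is empty or a coset of $k(\beta)\cap L_\ell$, which has $q^{b/\ell}$ elements. Since
\[
\sum_{\ell\mid b}q^{b/\ell}\le\sum_{i=1}^{b-1}q^i<q^b,
\]
some $\gamma=h(\beta)$ with $h\in k[t]$ lies in no $A_\ell$. We replace $u$ by $u+h(v)$.

Now let $f$ be the minimal polynomial of $\alpha$, and write $\beta=g(\alpha)$ with $g\in k[t]$. The ideal of $x$ is $(f(u),v-g(u))$. In the blow-up, the complement of the proper transform of $\{f(u)=0\}$ is
\[
\Spec k\left[u,\frac{v-g(u)}{f(u)}\right]\simeq\bA^2_k.\qedhere
\]
\end{proof}

\begin{lemma}\label{simple}
Let $S\to X$ be a birational morphism of surfaces, let $x$ be one of its centers, and let $\Gamma\subset S$ be the corresponding curve. If $k(x)/k$ is not simple, then $p>0$, $[k:k^p]\ge p^2$, $[k(x):k]\ge p^2$, and $\Gamma$ is disjoint from the smooth locus of $S$.
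\end{lemma}

\begin{proof}
Put $L:=k(x)$. Clearly $p>0$. Suppose that $\dim_L\Omega_{L/k}\le1$, and choose $\alpha\in L$ such that $d\alpha$ generates $\Omega_{L/k}$. Then $L/k(\alpha)$ is separable, so $L$ is generated by $\alpha$ and the separable closure of $k$ in $L$. The primitive element theorem, which allows one inseparable generator, shows that $L/k$ is simple. This is a contradiction.

Hence $\dim_L\Omega_{L/k}\ge2$, that is, $[L:kL^p]\ge p^2$. As $[L:L^p]=[k:k^p]$, the two inequalities follow. Moreover $k(\Gamma)=L(t)$, so $\Omega_{k(\Gamma)/k}$ has dimension at least $3$. It is a quotient of $\Omega_{S/k}\otimes k(\Gamma)$, so $S$ is not smooth at the generic point of $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
It remains to prove that (b) implies (a) under one of (i)--(iii). By (b) and Theorem \ref{sarkisov}, there is a birational morphism $\tau\colon S\to X$, where $X$ is $\bP^2_k$, a Hirzebruch surface, or a quadric with a $k$-point. In each case $X$ contains $\bA^2_k$; for the quadric this is Lemma \ref{quadric}.

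By Lemma \ref{simple}, the residue field of every center of $\tau$ is simple over $k$. This is immediate in case (ii). In case (i) the non-smooth locus of $S$ is finite. In case (iii) every center has degree at most $9-(K_S^2)<p^2$.

We now go through the blow-ups composing $\tau$. If the center lies outside the affine plane found so far, that plane lifts to the blow-up. If the center lies inside, Lemma \ref{blowup} provides a new one.
\end{proof}

\begin{eg}\label{sharp}
Assume that $p>0$ and $[k:k^p]>p$. Choose $s,t\in k$ such that $L:=k(s^{1/p},t^{1/p})$ has degree $p^2$ over $k$. This extension is not simple, since $L^p\subset k$. Let $S$ be the blow-up of $\bP^2_k$ at the closed point
\[
\{x_1^p-sx_0^p=x_2^p-tx_0^p=0\},
\]
and let $E$ be the exceptional curve. Then $S$ has degree $9-p^2$ and satisfies (b).

Suppose that $S$ contains $U\simeq\bA^2_k$. The boundary curves form a basis of $\Pic(S)$, so there are two of them. By Lemma \ref{simple}, one is $E$. Since $\nu_1(S)=1$, the other has $\delta=1$ by Lemma \ref{count}. The morphism $\sigma$ of Lemma \ref{diagram} is therefore the blow-up of a single point, with residue field $k_E=L$. This point lies on a boundary curve of $V'$, which is isomorphic to $\bP^1_k$. So $L/k$ is simple, a contradiction.

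Thus $S$ does not satisfy (a). For $p=2$, the surface $S$ is a divisor of bidegree $(2,1)$ in $\bP^2_k\times\bP^1_k$, hence a del Pezzo surface of degree $5$. So the extra hypothesis in Corollary \ref{cor-wdp} cannot be dropped either.
\end{eg}

\subsection{Proof of Corollary \ref{cor-line}}\label{s34}
The implication from (2) to (1) follows from Theorem \ref{main1} and the next lemma, which holds over any field.

\begin{lemma}
A surface $S$ containing a curve $C\simeq\bP^1_k$ with $w:=(C^2)>0$ satisfies {\rm (b)}.
\end{lemma}

\begin{proof}
Blow up a $k$-point of $C$. Then, $w-1$ more times, blow up the point where the proper transform of $C$ meets the last exceptional curve. Call the resulting surface $V$, and keep the name $C$ for the proper transform. We have $(C^2)=0$ and $(K_V\cdot C)=-2$. The exceptional curves form a chain $E_1,\dots,E_w$ with $(C\cdot E_w)=1$, and $(C\cdot E_i)=0$, $(E_i^2)=-2$ for $i<w$.

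By the Riemann--Roch theorem, $h^0(mC)\ge\chi(\sO_V)+m$ for $m\ge0$. Hence for some $m\ge1$ there is a section of $\sO_V(mC)$ with non-zero restriction to $C$. It vanishes nowhere on $C$, because $\sO_C(C)$ is trivial. So $mC$ is a fiber of a morphism $V\to\bP^1_k$. In the Stein factorization $V\to B$, the fiber over some $k$-point is $\mu C$ with $\mu\ge1$. The canonical degree of the generic fiber is $-2\mu$ and is at least $-2$, so $\mu=1$. Thus $E_w$ is a section, $B\simeq\bP^1_k$, and $V\to B$ is a $\bP^1$-fibration. In particular, $S$ is rational.

Contracting curves in fibers gives a birational morphism $\tau\colon V\to\bF_n$ over $B$. By Lemma \ref{nu},
\[
\nu_1(S)=\nu_1(V)-w,\qquad\nu_1(V)\ge2,\qquad\nu_2(S)=\nu_2(V)\ge0.
\]
If $w=1$, this proves \eqref{ineq}. Let $w\ge2$. Let $\Phi\simeq\bP^1_k$ be the fiber of $\bF_n$ containing the image of $E_1\cup\dots\cup E_{w-1}$, and let $r$ be the number of centers of $\tau$ of degree $1$ lying over $\Phi$. Exactly $r+1$ components of $\tau^{-1}(\Phi)$ have $\delta=1$. Hence $r+1\ge w-1$ and
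\[
\nu_1(S)\ge2+r-w\ge0.
\]

Suppose that $\nu_1(S)=0$. Then these $r+1$ components are $E_1,\dots,E_{w-1}$, so all have self-intersection number $-2$. If $r>0$, the curve corresponding to the last of the $r$ centers has self-intersection number $-1$ or at most $-3$ on $V$, which is impossible. So $r=0$. The proper transform of $\Phi$ then has self-intersection number $-2$, which forces $\tau$ to have a center of degree $2$. Hence $\nu_2(S)\ge1$.

In all cases \eqref{ineq} holds, and Proposition \ref{numerical} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-line}]
Clearly (3) implies (1), so it remains to deduce (2) and (3) from (1). Take $\tau\colon S\to X$ as in the proof of Theorem \ref{main1}.

For (2), it suffices to find such a curve on $X$ which avoids the fundamental points of $\tau$. On $\bP^2_k$ take a general line. On $\bF_0$ take the graph of a general automorphism of $\bP^1_k$. On $\bF_n$ with $n\ge1$ take a general section disjoint from the negative section. On a quadric, the $k$-points are dense by Lemma \ref{quadric}. Take a general plane section through one which is not fundamental; by \eqref{Q} it is a smooth conic with a $k$-point. All these choices can be made over $k$, since $k$ is infinite.

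For (3), we first check that $X$ is smooth and that the centers of $\tau$ are separable over $k$. Let $Y$ be a smooth surface and let $E$ be the exceptional curve of a blow-up $Y\to Y'$. Over an algebraic closure, each connected component of $E$ has the form $mG$, with $G$ integral and $(mG)^2=(K\cdot mG)<0$. So $G$ is a $(-1)$-curve and $m=1$. Hence the center is separable and $Y'$ is smooth, and the claim follows by induction.

The surface $X$ is covered by affine planes. This is clear for $\bP^2_k$ and $\bF_n$. For a smooth quadric it follows from Lemma \ref{quadric}: the $k$-points span $\bP^3_k$, so their tangent planes have no common point.

It is now enough to cover the blow-up of $\bA^2_k$ at a separable point $x$. Consider the charts constructed in Lemma \ref{blowup} from the coordinates $u+cv$. Over an algebraic closure, the complement of such a chart is the proper transform of the union of the lines $u+cv=\text{const}$ through the conjugates of $x$. A given point of the blow-up lies in this complement for only finitely many $c$. Hence the charts cover the blow-up.
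\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{main2}}\label{s4}

As in \cite{S2}, we follow a ruling along a chain of links. Since our surfaces need not be geometrically reduced, we work with the lattice $N(X)$ and do not pass to an algebraic closure.

\subsection{Case of rational surfaces}
For smooth surfaces over a perfect field, the next lemma is contained in \cite{DK,S2}.

\begin{lemma}\label{rank1}
Every rational del Pezzo surface $X$ of rank one contains an $\bA^1_k$-cylinder.
\end{lemma}

\begin{proof}
The surface $X$ has a $k$-point. If $(K_X^2)\ge8$, then $X$ contains $\bA^2_k$. Otherwise, blow up a $k$-point, and let $Y\to X'$ be the contraction of the curve $\Gamma$ of Lemma \ref{exist}. Let $C\subset X'$ be the image of $E\simeq\bP^1_k$. Since $\Gamma$ meets $E$, the surface $X'\setminus C\simeq Y\setminus(E\cup\Gamma)$ is an open subset of $X$. The morphism $E\to C$ is birational and is given by sections of $\sO_{\bP^1}(2)$. So $C$ is a smooth plane conic with a $k$-point.

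If $X'$ is a quadric, apply Lemma \ref{quadric} at a $k$-point of $C$. It shows that $X'\setminus C$ contains the complement of a line in $\bA^2_k$. If $X'=\bP^2_k$, then $C$ is given by $v=u^2$ in a suitable affine chart. In both cases $X'\setminus C$ contains $\bA^1_k\times(\bA^1_k\setminus\{0\})$.
\end{proof}

\subsection{Case of irrational surfaces}
For a Mori conic bundle $\pi\colon X\to B$, put $F:=\pi^*(b)/[k(b):k]\in N(X)\otimes\bQ$, where $b$ is any closed point of $B$. For a divisor $D$, the number $(D\cdot F)$ is the degree of $D$ on the generic fiber, so it is an integer. We have $(F^2)=0$ and $(-K_X\cdot F)=2$, and the generic fiber has genus zero. Hence $\pi$ is a $\bP^1$-fibration as soon as $(D\cdot F)=1$ for some divisor $D$.

\begin{lemma}\label{deg8}
Let $X\to B$ be a Mori conic bundle with $(K_X^2)=8$.
\begin{enumerate}
\item If $X$ is not minimal, then $X(k)\ne\emptyset$.
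\item If $\disc(X)=4$, then $X$ carries a $\bP^1$-fibration.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $E$ be an exceptional curve, with $(E^2)=(K_X\cdot E)=-a$, and put $m:=(E\cdot F)\ge0$. Writing $E$ in the basis $K_X,F$ gives $(E^2)=-m(K_X\cdot E)-2m^2$. Thus $a(m+1)=2m^2$, which forces $m=a=1$. So $E\simeq\bP^1_k$.

(2) Let $e\in\{1,2\}$ generate the group of integers $(D\cdot F)$, and let $\lambda F$ be the primitive element of $N(X)$ on the ray of $F$. Completing $\lambda F$ to a basis shows that $\disc(X)=(\lambda e)^2$. If $e=1$, we are done. So assume that $e=2$, and hence $\lambda=1$.

The class $G:=-K_X-2F\in N(X)$ satisfies
\[
(G^2)=0,\qquad(G\cdot F)=2,\qquad(-K_X\cdot G)=4.
\]
As $\disc(X)=4$, the classes $F$ and $G$ form a basis of $N(X)$. A curve $\Gamma$ with $(\Gamma^2)<0$ would have class $\alpha G-\beta F$ with integers $\alpha,\beta\ge1$. We would then get
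\[
\chi(\sO_\Gamma)=2\alpha\beta+2\alpha-\beta>2\alpha=(F\cdot\Gamma)\ge\delta(\Gamma),
\]
contrary to \eqref{delta}. So $X$ has no negative curve, and its Mori cone is spanned by $F$ and $G$. The ray of $G$ is $K_X$-negative, and its contraction is a second Mori conic bundle, with normalized fiber class $G/2$. Since $F\in N(X)$ and $(F\cdot G/2)=1$, this is a $\bP^1$-fibration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Assume (3) for one minimal model $\tau\colon S\to X$. Then $X$ contains a cylinder $\bA^1_k\times Z$, either by Lemma \ref{rank1} or by spreading out an affine line in the generic fiber of the $\bP^1$-fibration. After shrinking $Z$, the cylinder avoids the fundamental points of $\tau$ and lifts to $S$. So (1) holds. It is clear that (1) implies (2).

Assume (2), and let $S\to X$ be any minimal model. We may take $C$ regular and projective, and then $H^0(C,\sO_C)=k$. Put $g:=h^1(C,\sO_C)$. The projection $X_0:=C\times\bP^1_k\to C$ is a Mori conic bundle of degree $8(1-g)$. On a common resolution of $X$ and $X_0$, the pull-back of a fiber is nef and has negative canonical degree. So $K_X$ is not nef, and $X$ is a Mori fiber space. By Theorem \ref{sarkisov}(1), it is joined to $X_0$ by a chain of links.

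\emph{Case $g\ge1$.} A Mori conic bundle from which a link of type III or IV starts has two $K$-negative extremal rays. It is therefore a del Pezzo surface and has positive degree. Here $(K_{X_0}^2)\le0$, and links of type II preserve the degree by Lemma \ref{typeII}(1). So all links in the chain are of type II over $C$. They do not change the generic fiber, and $X\to C$ is a $\bP^1$-fibration.

\emph{Case $g=0$ and $C(k)\ne\emptyset$.} Here $C\simeq\bP^1_k$, so $X$ is a minimal rational surface. By \S\ref{s22}, it is a del Pezzo surface of rank one or a Hirzebruch surface.

\emph{Case $g=0$ and $C(k)=\emptyset$.} We have $\deg K_C=-2$, and by the Riemann--Roch theorem $C$ has no divisor of degree $1$. So the degrees of divisors on $C$ form the group $2\bZ$, and $\disc(X_0)=4$. No surface in the chain has a $k$-point. By Lemmas \ref{typeII}(1) and \ref{deg8}(1) and induction, every member of the chain is a Mori conic bundle of degree $8$ and discriminant $4$, and only links of types II and IV occur. Lemma \ref{deg8}(2) shows that $X$ carries a $\bP^1$-fibration.
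\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{List of rational weak del Pezzo surfaces without an affine plane}\label{app}

Each of the ten columns below describes a class of weak del Pezzo surfaces $S$ of degree $d$ and Picard rank $\rho$. The class consists of those $S$ admitting a birational morphism onto a rational del Pezzo surface $X$ of rank one, where $X$ and the centers have the stated degrees. A dash means that $S=X$.
\[
\begin{array}{c|ccccccc|ccc}
(K_X^2)&6&6&6&6&6&6&6&5&5&5\\ \hline
\text{degrees of centers}&-&2&3&4&5&2,2&2,3&-&3&4\\ \hline
d&6&4&3&2&1&2&1&5&2&1\\
\rho&1&2&2&2&2&3&3&1&2&2
\end{array}
\]

\begin{proof}[Proof of Corollary \ref{cor-wdp}]
Condition (i) holds if $p=0$, and (iii) holds if $p\ge3$, since $d\ge1$. So (a) and (c) are equivalent for $S$. A rational surface fails (c) exactly when it has a minimal model $X$ of degree $6$ with all centers of degree at least $2$, or of degree $5$ with all centers of degree at least $3$. The degrees of the centers add up to $(K_X^2)-d<(K_X^2)$. This leaves the ten columns above, and $d+2\rho\le8$ in each of them.
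\end{proof}

\end{document}
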